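\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{The sharp dumbbell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cannon, Floyd and Parry proved that the optimal weight function of a dumbbell with bar height $n$ is constant on the part of the bar at distance at least $3n$ from its ends. We show that $3n$ can be replaced by $\frac{1+\sqrt2}{4}n$, however the balls are tiled, and that this is best possible. For a set of $n$ of density one, the largest possible number of nonuniform columns at one end of the bar is exactly the integer nearest to $\frac{1+\sqrt2}{4}n$.
\end{abstract}
\keywords{squaring rectangles, combinatorial moduli, comparison principle}
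\subjclass[2020]{Primary 52C20, 52C26}
\maketitle

\section{Introduction}\label{sec:intro}

Let $D$ be a \emph{quadrilateral}, that is, a closed disk whose boundary is divided into four arcs called the top, right side, bottom and left side. Suppose that $D$ is tiled by finitely many disks, and that their boundaries form a finite graph having the corners of $D$ among its vertices. A \emph{weight function} $\rho$ assigns nonnegative numbers, not all $0$, to the tiles. The length of a path is the total weight of the tiles it meets. The \emph{height} $H_\rho$ is the least length of a path from the bottom to the top, and the \emph{area} $A_\rho$ is the sum of the squares of the weights. We call $\rho$ (fat flow) \emph{optimal} if it maximizes $H_\rho^2/A_\rho$. Schramm \cite{S} and Cannon, Floyd and Parry \cite{Magnus} proved that an optimal weight function exists, that it is unique up to scaling, and that its values are the side lengths of the squares in a squared rectangle modeled on the tiling.

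This finite Riemann mapping theorem need not approximate the classical one when the tiling is refined \cite{S}. In that respect it differs from the squarings which come from electrical networks, for which convergence was proved by Georgakopoulos and Panagiotis \cite{GP} and, more generally, by Binder and Pechersky \cite{BP}. Cannon, Floyd and Parry \cite{Dumb} found a strong form of the failure: inside a long channel of squares, the optimal weight function forgets the rest of the quadrilateral completely after a finite distance. In this paper we determine that distance.

A \emph{bar} of height $n$ and width $m$ in $D$ is a set of tiles forming an array of unit squares with $n$ rows and $m$ columns, whose top lies in the top of $D$ and whose bottom lies in the bottom of $D$. A \emph{dumbbell} is a tiled quadrilateral with a chosen bar. The remaining tiles form the \emph{balls}, which may be empty and may be tiled in any way. A \emph{square dumbbell} is one which is a subcomplex of the square tiling of the plane. A column of the bar is \emph{uniform} if the optimal weight function $\rho$ has the value $H_\rho/n$ on each of its tiles. Let $d(n)$ be the least integer $d\ge0$ such that, in every dumbbell with bar height $n$, all columns other than the first $d$ and the last $d$ are uniform.

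The dumbbell theorem of \cite{Dumb} concerns square dumbbells with $m\ge6n$. It says that the weights equal $H_\rho/n$ at distance at least $3n$ from the balls. (The statement there uses skinny path distance, while the proof counts columns, as we do. Section~\ref{sec:notes} compares the two.) We know of no later improvement. The number $3n$ comes from an estimate for sequences of weight vectors. The last section of \cite{Dumb} suggests that this estimate probably holds with $3n/2$, and states that for some $\epsilon>0$ it fails below $(1+\epsilon)n$. The true distance is well below $n$. Set
\[
\kappa=\frac{1+\sqrt2}{4}=0.6035\ldots,\qquad \nu=3-2\sqrt2=0.1715\ldots.
\]

\medskip\noindent\textbf{Sharp Dumbbell Theorem.}
\begin{enumerate}
\item For every $n\ge1$ we have $|d(n)-\kappa n|<1$. In particular, every column at distance at least $\kappa n$ from both ends of the bar is uniform.
\item For every $n\ge1$ we have $|d(n)-\kappa n|\le\frac12+n^{-\nu}$. For infinitely many $n$ we have $d(n)-\kappa n\ge\frac12+\frac1{40}n^{-\nu}$.
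\item For every $n\ge70$ there are square dumbbells with bar height $n$ and arbitrarily wide bars in which none of the first $d(n)$ columns is uniform.
\end{enumerate}
\smallskip

Since the multiples of $\kappa$ are equidistributed modulo $1$, statement 2 shows that $d(n)$ is the integer nearest to $\kappa n$ for a set of $n$ of density one. It also shows that there are infinitely many exceptions and that the exponent $\nu$ cannot be improved. Statement 3 shows that the sharpness does not come from our wider class of dumbbells.

Subdividing every square into four preserves the proportions of the bar. So statement 1 has the following consequence. For bars at least six times as wide as high, this is the property used in \cite{Dumb} to rule out convergence to the Riemann mapping.

\medskip\noindent\textbf{Corollary.} Let $D$ be a square dumbbell whose bar is more than $(1+\sqrt2)/2$ times as wide as it is high. Then the bar contains a rectangle of full height such that the optimal weight function of every binary subdivision of $D$ is constant on the tiles in this rectangle.
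\medskip

The proof does not use the skinny cut function of \cite{Dumb}. We write a weight function as the oscillation of a potential defined on edges. Potentials obey a comparison principle, so there is a worst case, in which the whole left end of the bar has the same potential as the top. We solve this corner problem exactly, in terms of a sequence of $n-1$ numbers satisfying piecewise linear equations. The sequence determines a number $L$, and $d(n)=\lceil L\rceil-1$. Finally we regard the equations as a linear system of differential equations perturbed by sawtooth functions, and we estimate $L$ by integrating by parts.

Section~\ref{sec:examples} contains examples, and Section~\ref{sec:potentials} contains three standard lemmas. The sequence is constructed in Section~\ref{sec:balanced}. The two main steps are Theorem~\ref{thm:corner}, which solves the corner problem, and Theorem~\ref{thm:estimate}, which estimates $L$. Their proofs are independent of each other. Section~\ref{sec:proof} combines them, and Section~\ref{sec:notes} contains further remarks.

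\section{Examples}\label{sec:examples}

We write $(i,j)$ for the tile $[i-1,i]\times[j-1,j]$ of the bar $[0,m]\times[0,n]$. Thus $i$ is the column and $j$ is the row. We always scale optimal weight functions to have height $n$, so that a column is uniform when all of its weights are $1$.

\begin{ex}\label{ex:hook}
The extremal dumbbells are the following \emph{hooks} $D_N$. The right ball is empty, and the right side of $D_N$ is the right end of the bar. The left ball is the square $[-1,0]\times[0,1]$, cut into $N$ horizontal strips. The left side of $D_N$ is the bottom of this square, and the bottom of $D_N$ is the bottom of the bar. The rest of the boundary is the top. The hook $D_1$ is a square dumbbell.
\end{ex}

\begin{ex}\label{ex:four}
Let $n=4$, $N\ge4$ and $m\ge5$. The construction of Section~\ref{sec:proof} gives the following optimal weights on the bar of $D_N$, multiplied here by $63$.
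\[
\begin{array}{cccccc}
0&20&60&63&63&\cdots\\
20&40&64&63&63&\cdots\\
60&96&64&63&63&\cdots\\
\frac{252N}{N+1}&96&64&63&63&\cdots
\end{array}
\]
Three columns are nonuniform. For large $n$ the nonuniform part has weights which are constant along rows near the left end, along columns near the bottom and the top, and along diagonals in between. The diagonal weights are the unknowns of Section~\ref{sec:balanced}.
\end{ex}

\section{Potentials and currents}\label{sec:potentials}

Given a real function $u$ on the edges of a tiling and a tile $t$, let $\rho_u(t)$ be the largest minus the smallest value of $u$ on the edges of $t$. For a union $Q$ of tiles, set $A_Q(u)=\sum_{t\subset Q}\rho_u(t)^2$. This is the energy of a hypergraph Laplacian; see, for instance, \cite{IU}. A \emph{potential} for $D$ is a function on edges which is $0$ on the bottom and $n$ on the top.

\begin{lemma}\label{lemma:potential}
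Let $\rho$ be the optimal weight function of height $n$. Every potential $u$ satisfies $A_D(u)\ge A_\rho$, with equality only if $\rho_u=\rho$. There is a potential with values in $[0,n]$ for which equality holds.
\end{lemma}

\begin{proof}
By a chain we mean a sequence of distinct tiles in which consecutive tiles share an edge and the first tile has an edge in the bottom. The tiles around a vertex are linked through edges. So the tiles which meet a path from the bottom to the top include a chain whose last tile has an edge in the top. Conversely, some such path meets only the tiles of any given chain of this kind. Thus the height of a weight function is the least weight of such a chain. It follows that $\rho_u$ has height at least $n$ for every potential $u$. The first assertion now follows from the optimality and uniqueness of $\rho$.

For the second, let $u(e)=0$ if $e$ is in the bottom. Otherwise let $u(e)$ be the minimum of $n$ and the least $\rho$-weight of a chain whose last tile contains $e$. Then $u$ is a potential and $\rho_u\le\rho$.
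\end{proof}

The next lemma expresses the submodularity of the area. Obtaining comparison principles from such inequalities is a standard device; see \cite{T}. We write $\wedge$ and $\vee$ for minimum and maximum.

\begin{lemma}\label{lemma:lattice}
For all functions $u$ and $w$ on the edges of $Q$,
\[
A_Q(u\wedge w)+A_Q(u\vee w)\le A_Q(u)+A_Q(w).
\]
\end{lemma}

\begin{proof}
Let $a,a'$ be the largest and smallest values of $u$ on a tile $t$, and let $b,b'$ be those of $w$. Then $\rho_{u\vee w}(t)\le (a\vee b)-(a'\vee b')$ and $\rho_{u\wedge w}(t)\le (a\wedge b)-(a'\wedge b')$. The squares of the two right sides have sum at most $(a-a')^2+(b-b')^2$, because $(a\vee b)(a'\vee b')+(a\wedge b)(a'\wedge b')\ge aa'+bb'$.
\end{proof}

We also need a way to recognize minimizers. Designate some edges of $\partial Q$ as \emph{terminals}. Suppose that every tile $t$ of $Q$ has been given an interval $[V(t)-\rho(t),V(t)]$ which contains the values of a function $U$ on the edges of $t$. A \emph{current} for these data gives every edge a transverse direction and a nonnegative \emph{flux}, subject to three conditions.
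\begin{enumerate}
\item[i)] Edges of $\partial Q$ other than terminals have flux $0$.
\item[ii)] The total flux entering $t$ and the total flux leaving $t$ are both $\rho(t)$.
\item[iii)] Positive flux enters $t$ only where $U=V(t)-\rho(t)$, and leaves only where $U=V(t)$.
\end{enumerate}
If a side of a square consists of several edges, we give them the same value and divide the flux among them. The following lemma is a form of Beurling's criterion \cite[Chapter 4]{A}; compare the description of optimal weight functions as sums of minimal paths in \cite{Magnus}.

\begin{lemma}\label{lemma:current}
If there is a current, then $\rho_U=\rho$, and $A_Q(U)\le A_Q(w)$ for every $w$ which agrees with $U$ on the terminals.
\end{lemma}

\begin{proof}
The first assertion is immediate from ii) and iii). For a tile $t$, sum flux times $w$ over the edges where the current leaves $t$, and subtract the corresponding sum over the edges where it enters. The result is at most $\rho(t)\rho_w(t)$, and it equals $\rho(t)^2$ if $w=U$. Its sum over all $t$ depends only on the values of $w$ on the terminals. Hence $\sum\rho(t)^2\le\sum\rho(t)\rho_w(t)$, and the Cauchy--Schwarz inequality completes the proof.
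\end{proof}

In particular, if $Q=D$, if the terminals are the edges in the top and bottom, and if $U$ is a potential, then $\rho$ is the optimal weight function.

\section{Balanced sequences}\label{sec:balanced}

Throughout Sections~\ref{sec:balanced}--\ref{sec:estimate} we assume that $n\ge3$. Given numbers $r_0>r_1>\dots>r_{n-2}>r_{n-1}=0$ and an index $0\le s\le n-2$, set
\[
g_s=r_{s+1}+\dots+r_{n-1},\qquad f_s=n-g_s,\qquad I_s=(r_{s+1},r_s),
\]
\[
K_s(r)=\begin{cases}
\fl{f_s/r}-\fl{g_s/r}-s-1&\text{if }r>1,\\
n-s-2-2\fl{g_s/r}&\text{if }0<r\le1.
\end{cases}
\]
We call the sequence \emph{balanced} if $r_0=f_0-g_0$, if $r_{n-2}<1<r_0$, and if for every $s$ we have $K_s\ge0$ on $I_s$ and
\begin{equation}\label{eq:balance}
\int_{I_s}K_s(r)\,dr=r_{s+1}.
\end{equation}
Equation \eqref{eq:balance} will express conservation of flux between the diagonals $j-i=s$ and $j-i=s+1$.

\begin{lemma}\label{lemma:exists}
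A balanced sequence exists.
\end{lemma}

\begin{proof}
Let $r_{n-2}=\tau>0$. We define $r_{n-3},\dots,r_1$ in turn, keeping $r_t/(n-1-t)$ nonincreasing in $t$. Suppose that $0\le s\le n-3$ and that $r_t$ has been defined for $t>s$. The monotonicity gives $2g_s\le(n-1-s)r_{s+1}$, and so $K_s\ge0$ for $r_{s+1}<r\le1$.

If $s\ge1$, let $K_s^*$ equal $K_s$ for $r\le1$ and $K_s\vee1$ for $r>1$. Since $K_s^*$ is nondecreasing for $r\le1$, its integral from $r_{s+1}$ to $z$ increases strictly with $z$ once it is positive, and it is unbounded. So there is a unique $r_s$ for which \eqref{eq:balance} holds with $K^*_s$ in place of $K_s$, and $r_s$ depends continuously on $\tau$. Since $K_s^*\le n-s-2$, we have $r_s/(n-1-s)\ge r_{s+1}/(n-2-s)$, as required. Since $K_s^*\ge1$ for $r>g_s$, we have $r_s\le2g_s$. Thus $r_1,\dots,r_{n-2}$ tend to $0$ with $\tau$.

Now set $r_0=f_0-g_0$. Then $r_0>r_1$ for small $\tau$, and there is a least $\tau^*$ at which $r_0=r_1$. For $\tau\le\tau^*$ consider the continuous function $\int_{I_0}K_0\,dr-r_1$ of $\tau$. It is negative at $\tau^*$. It is positive for small $\tau$, because $K_0\ge0$ on $I_0$ and $K_0=n-2$ on $(g_0,1)$. Choose $\tau<\tau^*$ at which it vanishes. We have
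\begin{equation}\label{eq:fg}
f_s-g_s=r_0+2(r_1+\dots+r_s)\ge(2s+1)r_s.
\end{equation}
So $K_s\ge s$ on $I_s\cap(1,\infty)$, and hence $K_s^*=K_s$ on $I_s$ for $s\ge1$.

Since $K_0\le n-2$, the monotonicity of $r_t/(n-1-t)$ extends to $t=0$. Together with $n=r_0+2g_0$, this gives $(n-1)^2r_{n-2}\le n\le(n-1)r_0$. So $r_{n-2}<1<r_0$. Finally, $K_{n-2}=0$ on $I_{n-2}$, which gives \eqref{eq:balance} for $s=n-2$.

This proves Lemma~\ref{lemma:exists}.
\end{proof}

Fix a balanced sequence. For $r\ge0$ let $F(r)$ be the largest of the numbers $n/2$ and $f_s-(s+\frac12)r$, $0\le s\le n-2$. Then $F$ is convex and $F(0)=n$. It equals $f_s-(s+\frac12)r$ on $I_s$, and it equals $n/2$ for $r\ge r_0$. Write $y_+=y\vee0$, and for $r>0$ set
\[
\xi(r)=\frac12+\frac{F(r)-n(1-r)_+}{r},\qquad \eta(r)=\frac12+\frac{n-F(r)}{r}.
\]
On $I_s$ we have
\begin{equation}\label{eq:xieta}
\eta=s+1+\frac{g_s}{r},\qquad
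\xi=\begin{cases}f_s/r-s&\text{if }r\ge1,\\ n-s-g_s/r&\text{if }r\le1,\end{cases}
\end{equation}
and for $r\ge r_0$ we have $\xi=\eta=\frac12+\frac{n}{2r}$. On $I_{n-2}$ we have $\xi=2$ and $\eta=n-1$. Beyond $r_{n-2}$ the function $\eta$ is strictly decreasing, while $\xi$ increases strictly up to $r=1$ and then decreases strictly. Set
\[
L=\xi(1)=\max_s(f_s-s),\qquad d=\lceil L\rceil-1.
\]

\begin{ex}\label{ex:small}
For $n=3,4,5$, one checks directly that $(r_0,\dots,r_{n-2})$ may be taken to be $\frac15(9,3)$, $\frac1{63}(132,40,20)$ and $\frac15(11,4,2,1)$. Then $L=\frac{12}5,\frac{64}{21},\frac{18}5$, and $d=2,3,3$.
\end{ex}

Define $X=\lceil\xi\rceil-1$ and $Y=\fl\eta$. Let $Z=s$ on $I_s$, and let $Z=0$ for $r>r_0$. Statements about these step functions are meant for all but finitely many $r$. By \eqref{eq:xieta} we have $X-Y+Z=K_s$ on $I_s$, and $X=Y$ for $r>r_0$. Using also $F\ge n/2$, we obtain
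\begin{equation}\label{eq:XYZ}
Y\le X+Z\le n-1,\qquad Y\le X\ \text{ if }r>1,\qquad X+Y=n\ \text{ if }r<1.
\end{equation}

For $1\le i\le d$ let $a_i$ be the solution of $\xi=i$ which is greater than $1$. For $i>d$ let $a_i=1$. For $1\le j\le n-1$ let $b_j$ be the largest solution of $\eta=j$, and let $b_n=0$. Thus $j\le Y(r)$ if and only if $r\le b_j$.

\section{The corner potential}\label{sec:corner}

In this section we work in the half strip of tiles $(i,j)$ with $i\ge1$ and $1\le j\le n$. All of its boundary edges are terminals. We always write $s=j-i$. To the tile $(i,j)$ we attach three convex functions of $r\ge0$:
\[
\alpha=F(r)+(s+\tfrac12)r,\qquad \beta=jr+n(1-r)_+,\qquad \gamma=n-(i-1)r.
\]
They satisfy
\begin{equation}\label{eq:differences}
\alpha-\beta=r(\xi-i),\qquad \alpha-\gamma=r(j-\eta).
\end{equation}
Set $W_{ij}=\alpha\vee\beta$ if $j<i$, and $W_{ij}=\alpha\vee\beta\vee\gamma$ if $j\ge i$. Let $V(i,j)$ be the minimum of $W_{ij}$, and let $\rho(i,j)$ be the largest point at which it is attained. Set $V(i,0)=0$.

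The slope of $\alpha$ is $s-Z$ for $r<r_0$ and $s+\frac12$ for $r>r_0$. The slopes of $\beta$ and $\gamma$ are integers. If $s=0$ and $r>r_0$, then $\alpha=(\beta+\gamma)/2$. So no slope of $W_{ij}$ lies strictly between $0$ and $1$, and therefore
\begin{equation}\label{eq:lower}
V(i,j)-\rho(i,j)=\min_{r\ge0}\,(W_{ij}(r)-r).
\end{equation}

\begin{lemma}\label{lemma:levels}
For all but finitely many $r>0$ the following hold.
\begin{enumerate}
\item If $i\le X$, then $\rho(i,j)>r$ if and only if $j\le Y\vee(i+Z)$.
\item If $i>X$, then $\rho(i,j)>r$ if and only if $r<1$.
\end{enumerate}
Moreover, if $j\le i$ or $i>d$, then $\rho(i,j)=a_i$ and $V(i,j)=ja_i$.
\end{lemma}

\begin{proof}
We have $\rho(i,j)>r$ exactly when $W_{ij}'(r)\le0$. We use \eqref{eq:differences} to see which function is largest.

Suppose that $i\le X$, so that $\alpha>\beta$. If $j<i$, then $W_{ij}=\alpha$, which has negative slope. If $i\le j\le Y$, then $W_{ij}=\gamma$, which has nonpositive slope. In the remaining case $j>Y$ and $W_{ij}=\alpha$. Its slope is nonpositive if and only if $s\le Z$. (This includes $r>r_0$, where $j>Y=X\ge i$ forces $s\ge1$.) This proves statement 1.

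Suppose that $i>X$, so that $\beta\ge\alpha$. If $r<1$, then $\beta$ and $\gamma$ both have nonpositive slope. If $r>1$ and $j\ge i$, then $j>Y$ by \eqref{eq:XYZ}, and so $\alpha>\gamma$. Thus for $r>1$ we have $W_{ij}=\beta=jr$. This proves statement 2.

If $j\le i$ or $i>d$, then statements 1 and 2 give $\rho(i,j)=a_i$, and we have just seen that $W_{ij}=jr$ for $r>a_i$.
\end{proof}

\begin{lemma}\label{lemma:intervals}
Both $V(i,j-1)$ and $V(i+1,j)$ lie in $[V(i,j)-\rho(i,j),V(i,j)]$. Moreover, $V(1,j)=V(i,n)=n$.
\end{lemma}

\begin{proof}
Passing from $(i,j)$ to the tile $(i,j-1)$ or $(i+1,j)$ changes each of $\alpha$, $\beta$, $\gamma$ by $0$ or $-r$, and it discards $\gamma$ if $j=i$. So $V$ does not increase. If $j\ne i$, then by \eqref{eq:lower} it decreases by at most $\rho(i,j)$. If $j\le i$, which includes the case $j=1$, then Lemma~\ref{lemma:levels} gives $V(i,j-1)=V(i,j)-\rho(i,j)$. Finally $V(i+1,i)\ge V(i,i-1)$, trivially if $i=1$ and otherwise because $W_{i+1,i}\ge W_{i,i-1}$. For the last statement, note that $W_{ij}(0)=n$, that $\gamma=n$ if $i=1$, and that $\beta\ge n$ if $j=n$.
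\end{proof}

The \emph{corner potential} $U$ has the value $V(i,j)$ on the top and left edges of $(i,j)$, and it has the value $0$ on the bottom of the strip. By Lemma~\ref{lemma:intervals}, its values on each tile lie in the interval $[V-\rho,V]$ of that tile.

\begin{thm}\label{thm:corner}
The corner potential is $0$ on the bottom of the strip and $n$ on its top and left end, and it has a current. If $i\le d$, then $\rho(i,1)>1$. If $i>d$, then the interval of $(i,j)$ is $[j-1,j]$, and the left edge of $(i,j)$ has value $j$ and flux $0$.
\end{thm}

\begin{proof}
Only the statements about the current remain to be proved. Through the left edge of $(i,j)$ we send leftward the flux
\[
h(i,j)=\sum_{l=0}^{n-1-j}\bigl[\rho(i+l,j+l)-\rho(i+l,j+l+1)\bigr].
\]
Through its top edge we send upward the flux $v(i,j)=\rho(i,j)-h(i,j)$. Through the bottom of column $i$ we send upward the flux $v(i,0)=\rho(i,1)$. By Lemma~\ref{lemma:levels}, $\rho(i,j)$ is nonincreasing in $j$, so $h\ge0$. The same lemma shows that $h(i,j)=0$ if $j<i$ or $i>d$. The definitions then give
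\[
v(i,j-1)+h(i+1,j)=\rho(i,j)=v(i,j)+h(i,j).
\]
We must prove that $v\ge0$ and that condition iii) holds.

In this paragraph we compute $h(i,j)$ for $0\le s\le n-2$. By Lemma~\ref{lemma:levels}, it is the integral over $r$ of the number of integers $i'$ such that
\[
i\le i'\le X\quad\text{and}\quad (Y-i')\vee Z=s.
\]
(The restriction $i'+s<n$ is automatic by \eqref{eq:XYZ}.) If $r<r_{s+1}$, then $Z>s$, and there are no such integers. If $r\in I_s$, then they are the integers from $i\vee(Y-s)$ to $X$. If $r>r_s$, then the only candidate is $i'=Y-s$. It is at most $X$ by \eqref{eq:XYZ}, and it is at least $i$ exactly when $r\le b_j$. Therefore
\begin{equation}\label{eq:h}
h(i,j)=(b_j-r_s)_++\int_{I_s}(K_s+1)\wedge(X-i+1)_+\,dr.
\end{equation}
By \eqref{eq:balance}, the integral of $K_s+1$ over $I_s$ is $r_s$. There are now three cases.

\emph{Case 1: $b_j\ge r_s$.} Just below $b_j$ we have $Y\ge j$ and $Z\le s$, so $X\ge i$. Hence $\beta\le\alpha=\gamma$ at $b_j$. The function $\alpha\vee\gamma$ equals the nonincreasing function $\gamma$ before $b_j$ and the strictly increasing function $\alpha$ after it. So
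\[
\rho(i,j)=b_j,\qquad V(i,j)=\gamma(b_j)=\min(\alpha\vee\gamma).
\]
On $I_s$ we have $Y\ge j$, and so $X-i\ge K_s$. Thus \eqref{eq:h} gives $h(i,j)=b_j$, and $v(i,j)=0$.

\emph{Case 2: $b_j<r_s$, and $X\ge i$ on a subinterval of $I_s$.} There is a point of $I_s$ at which $\xi\ge i$ and $\eta\le j$. Indeed, if $b_j\le r_{s+1}$, then any point of the subinterval will do. Otherwise $b_j$ will do, as in Case 1. At this point $W_{ij}=\alpha$, and $\alpha$ attains its minimum throughout $I_s$. So $V(i,j)=\min\alpha$. Let $z$ be the supremum of the points of $I_s$ at which $X\ge i$. Then $\rho(i,j)\ge z$ by Lemma~\ref{lemma:levels}. Since $K_s\ge0$ on $I_s$, equations \eqref{eq:h} and \eqref{eq:balance} give
\[
h(i,j)\le\int_{r_{s+1}}^z(K_s+1)\,dr\le z.
\]
So $v(i,j)\ge0$.

\emph{Case 3: $b_j<r_s$, and $X<i$ on $I_s$.} Here $h(i,j)=0$. On $I_s$ we have $Y\le X+s<j$, so $b_j\le r_{s+1}$. On $(0,b_j)$ the function $\alpha$ is decreasing. The function $\beta$ increases only where $r>1$, and at such points of $(0,b_j)$ we have $X\ge Y\ge j\ge i$, so that $\alpha>\beta$. Thus $\alpha\vee\beta$ is nonincreasing on $(0,b_j)$. It therefore attains its minimum at a point $r\ge b_j$, where $\gamma\le\alpha$. So $V(i,j)=\min(\alpha\vee\beta)$.

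If $s<0$, then $h=0$ and $V=\min(\alpha\vee\beta)$ by definition. If $s=n-1$, then $j=n$ and $h=0$. We conclude that $v\ge0$ always, that $V=\min(\alpha\vee\beta)$ at tiles with $v>0$ and $j<n$, and that $V=\min(\alpha\vee\gamma)$ and $j\ge i$ at tiles with $h>0$.

Now we verify iii). Flux leaves $(i,j)$ only through edges on which $U=V(i,j)$. Flux enters $(i,1)$ from below where $U=0=V(i,1)-\rho(i,1)$. Suppose that $v(i,j)>0$ and $j<n$. With $\alpha,\beta,\gamma$ belonging to $(i,j)$, we have $W_{i,j+1}-r\ge\alpha\vee\beta$. So \eqref{eq:lower} gives $V(i,j+1)-\rho(i,j+1)\ge V(i,j)$, and equality holds by Lemma~\ref{lemma:intervals}. Similarly, if $h(i,j)>0$ and $i>1$, then $W_{i-1,j}-r\ge\alpha\vee\gamma$, and so $V(i-1,j)-\rho(i-1,j)=V(i,j)$.

This proves Theorem~\ref{thm:corner}.
\end{proof}

\section{The reach of the corner potential}\label{sec:estimate}

In this section we estimate $\eps=L-\kappa n-\frac12$.

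\begin{thm}\label{thm:estimate}
If $n\ge6$, then $|\eps|<\frac12$ and $|\eps|\le n^{-\nu}$. If $n\ge70$, then $r_0\le n/7$. If $n$ is sufficiently large, then $\eps\ge\frac1{20}n^{-\nu}$.
\end{thm}

We begin by writing the balance equations as a differential equation. On the closure of $I_s$, omitting $r=0$, set
\[
\zeta(r)=s+\frac1r\int_r^{r_s}K_s.
\]
By \eqref{eq:balance} this defines a continuous function on $(0,r_0]$, with $\zeta(r_s)=s$ and $\fl\zeta=Z$. It satisfies
\begin{equation}\label{eq:zeta}
r\zeta'=Y-X-\zeta\le0.
\end{equation}
Let $\{y\}$ denote the fractional part of $y$, and set
\[
\psi(y)=\{y\}-\tfrac12,\qquad P(y)=\tfrac12\{y\}(1-\{y\}).
\]
Then $P$ is Lipschitz, $0\le P\le\frac18$ and $P'=-\psi$. Differential identities below hold almost everywhere. Write $q=\sqrt2$, so that $\nu=(q-1)/(q+1)$, and define
\[
x=\xi-\tfrac12,\qquad k=n-\zeta,\qquad E=qx-k,\qquad S=qx+k,
\]
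\[
\omega=\xi-\eta,\qquad G=\omega-q\zeta,\qquad T=\omega+q\zeta.
\]
At $r=1$ we have $\omega=2x-n\ge0$, and hence
\begin{equation}\label{eq:eps}
4\eps=G(1)+qE(1).
\end{equation}
We estimate $E(1)$ using the range $r<1$, and $G(1)$ using the range $r>1$.

\begin{lemma}\label{lemma:E}
If $n\ge6$, then $|E(1)|\le0.96/x(1)$.
\end{lemma}

\begin{proof}
On $(r_{n-2},1)$, equations \eqref{eq:xieta}, \eqref{eq:XYZ} and \eqref{eq:zeta} give
\[
rx'=k-x+\psi(\zeta),\qquad rk'=2x-k-2\psi(\xi).
\]
Eliminating $r$, we obtain $(2x-k)\,dx-(k-x)\,dk=d\bigl(P(\zeta)-2P(\xi)\bigr)$. With $\lambda=1/\nu$, the left side equals $(S\,dE+\lambda E\,dS)/(4+2q)$. Therefore
\[
d(S^\lambda E)=S^{\lambda-1}\,d\Pi,\qquad\text{where }\Pi=(4+2q)\bigl(P(\zeta)-2P(\xi)\bigr).
\]
At $r=r_{n-2}$ we have $x=\frac32$ and $k=2$, so $SE=\frac12$ and $\Pi=0$. Integration by parts gives
\[
S(1)E(1)=\Pi(1)-\frac{-\frac12S(r_{n-2})^{\lambda-1}+\int_{r_{n-2}}^1\Pi\,d(S^{\lambda-1})}{S(1)^{\lambda-1}}.
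\]
Since $S$ is increasing, the fraction is a weighted average of $-\frac12$ and values of $\Pi$. All of these lie in $[-\frac14(4+2q),\frac18(4+2q)]$, an interval of length less than $2.6$. So $|SE|=|2x^2-k^2|<2.6$ at $r=1$. There $x\ge n/2\ge3$, and it follows that $k\ge1.3x$ and $S\ge2.71x$. This proves Lemma~\ref{lemma:E}.
\end{proof}

\begin{lemma}\label{lemma:first}
If $1\vee r_1\le r\le r_0$, then $\zeta\le\omega\le(6\zeta+7)/5$.
\end{lemma}

\begin{proof}
Here $0\le\zeta\le1$, $\omega=r_0/r-1$ and $r\zeta=\int_r^{r_0}(X-Y)$. Moreover $\fl\omega\le X-Y\le\lceil\omega\rceil$. If $\omega\le1$, then the integrand is at most $1$, and so $\zeta\le\omega$. If $\omega>1$, then this is trivial. The integrand is nonnegative, at least $1$ below $r_0/2$, and at least $2$ below $r_0/3$. So $r\zeta\ge(r_0/2-r)+(r_0/3-r)$, which is the second inequality.
\end{proof}

Suppose now that $r_1>1$. We use the subscript $1$ on $\omega$, $G$ and $T$ to denote their values at $r_1$. By Lemma~\ref{lemma:first},
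\begin{equation}\label{eq:start}
1\le\omega_1\le\tfrac{13}5,\qquad G_1=\omega_1-q,\qquad T_1=\omega_1+q.
\end{equation}
Let $\Lambda$ be the value of $f_Z/g_Z$ just to the right of $r=1$.

\begin{lemma}\label{lemma:G}
If $r_1>1$, then $T(1)\ge T_1$ and
\[
T(1)^\nu G(1)=T_1^\nu G_1+(1+\nu)(2J_1+J_2),
\]
where $0\le J_1\le\frac18T_1^{\nu-1}$ and $|J_2|\le\frac18(\Lambda-\Lambda^{-1})T_1^{\nu-1}$.
\end{lemma}

\begin{proof}
Set $\delta=\psi(\xi)-\psi(\eta)$. For $1<r<r_0$, equations \eqref{eq:xieta} and \eqref{eq:zeta} give
\begin{equation}\label{eq:system}
r\omega'=-\bigl(\omega+2\zeta-2\psi(\zeta)\bigr),\qquad r\zeta'=-(\zeta+\omega-\delta).
\end{equation}
Eliminating $r$, we obtain $(\zeta+\omega)\,d\omega-(\omega+2\zeta)\,d\zeta=2\,dP(\zeta)+\delta\,d\omega$. The left side equals $(T\,dG+\nu G\,dT)/(1+\nu)$. So the stated identity holds with
\[
J_1=\int T^{\nu-1}\,dP(\zeta),\qquad J_2=\int T^{\nu-1}\delta\,d\omega,
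\]
where $r$ runs downward from $r_1$ to $1$. In this direction $\omega$, $\zeta$, $T$ and $f_Z/g_Z$ are nondecreasing.

We use the second mean value theorem: if $w\ge0$ is nonincreasing along the path of integration from $a$ to $b$, and $\Phi$ is Lipschitz, then $\int_a^bw\,d\Phi=w(a)(\Phi(c)-\Phi(a))$ for some $c$ between $a$ and $b$. Since $P(\zeta)=0$ at $r_1$, this gives the bounds for $J_1$. By \eqref{eq:xieta},
\[
\delta\,d\omega=-\Bigl(1-\frac{g_Z}{f_Z}\Bigr)dP(\xi)+\Bigl(\frac{f_Z}{g_Z}-1\Bigr)dP(\eta).
\]
Both coefficients in parentheses are nonnegative and monotone. So the integral of $\delta\,d\omega$ over any subinterval has absolute value at most $\frac18(1-\Lambda^{-1})+\frac18(\Lambda-1)$. One more application of the mean value theorem, with $w=T^{\nu-1}$, gives the bound for $J_2$.

This proves Lemma~\ref{lemma:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
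Let $n\ge6$. First suppose that $r_1\le1$. Lemma~\ref{lemma:first} gives $1-q\le G(1)\le1.4$, and Lemma~\ref{lemma:E} gives $q|E(1)|<0.46$. So $|\eps|<\frac12$ by \eqref{eq:eps}.

Next suppose that $r_1>1$. At $r=1$ we have $\omega\ge1$, so $n\le2x-1$ and $x\ge3.5$. Hence $|E(1)|<0.275$. If $s$ is the value of $Z$ just to the right of $1$, then at $r=1$
\[
g_s=\eta-s-1\ge k-x-\tfrac12\ge(q-1)x-0.775\ge\tfrac19(2x-1)\ge\tfrac19n.
\]
So $\Lambda\le8$. Now Lemma~\ref{lemma:G} gives
\[
\omega_1-q-\frac{1+\nu}{\omega_1+q}\ \le\ \Bigl(\frac{T(1)}{T_1}\Bigr)^{\nu}G(1)\ \le\ \omega_1-q+\frac54\cdot\frac{1+\nu}{\omega_1+q}.
\]
Both outer expressions increase with $\omega_1$ in the range \eqref{eq:start}. Evaluating them at $1$ and $\frac{13}5$, respectively, we find that
\begin{equation}\label{eq:Gbound}
-0.9\le\bigl(T(1)/T_1\bigr)^\nu G(1)\le1.56.
\end{equation}
So $4|\eps|\le1.56+0.39<2$. Thus $|\eps|<\frac12$ in both cases.

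This implies that $|\eps|\le n^{-\nu}$ for $n\le56$, because $56^\nu<2$. Let $n\ge57$. Then $\omega(1)=(2\kappa-1)n+2\eps\ge0.18n$, and so $r_1>1$ by Lemma~\ref{lemma:first}. Moreover $T_1/T(1)\le23/n$. Hence \eqref{eq:Gbound} and Lemma~\ref{lemma:E} give $4|\eps|\le3.12\,n^{-\nu}+3/n\le4n^{-\nu}$.

In this paragraph we bound $r_0$ for $n\ge70$. By \eqref{eq:system},
\[
rT'=-(1+q)T+2\psi(\zeta)+q\delta\le-(1+q)(T-1).
\]
So $r_1^{1+q}(T_1-1)\le T(1)-1=2\omega(1)-G(1)-1\le0.42n+2$. Since $r_0=(\omega_1+1)r_1$, we obtain
\begin{equation}\label{eq:r0}
r_0^{1+q}\le\frac{(\omega_1+1)^{1+q}}{\omega_1+q-1}\,(0.42n+2)\le7.4\,(0.42n+2).
\end{equation}
Here we used that the fraction increases with $\omega_1$ and is less than $7.4$ at $\frac{13}5$. At $n=70$ the right side is less than $233$, while $10^{1+q}>259$. It follows that $r_0\le n/7$ for all $n\ge70$.

Finally, let $n\to\infty$. By \eqref{eq:r0} we have $r_0=o(n)$, and so $f_0$ and $g_0$ are asymptotic to $n/2$. On $I_0$ we have
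\[
K_0=\frac{r_0}r-1-\delta,\qquad \delta\,dr=\frac{r^2}{f_0}\,dP(\xi)-\frac{r^2}{g_0}\,dP(\eta).
\]
By the mean value theorem, $\int_{I_0}\delta\,dr=O(r_0^2/n)=o(r_0)$. So \eqref{eq:balance} with $s=0$ gives $\log(r_0/r_1)\to1$, and $G_1\to e-1-q>0.304$.

We next show that $J_2\to0$. Fix a positive integer $M$, and split the integral at $\zeta=M$. Where $\zeta\le M$, the ratio $f_Z/g_Z$ tends to $1$ uniformly, by \eqref{eq:fg}. So the proof of Lemma~\ref{lemma:G} shows that this part tends to $0$. Where $\zeta\ge M$ we have $T\ge M$, and so the same proof bounds that part by $M^{\nu-1}$. Since $M$ is arbitrary, $J_2\to0$.

As $J_1\ge0$ and $T_1\ge1$, Lemma~\ref{lemma:G} now gives $T(1)^\nu G(1)\ge0.3$ for large $n$. Since $T(1)\le n$, we have $4\eps\ge0.3\,n^{-\nu}-3/n\ge0.2\,n^{-\nu}$ for large $n$.

This proves Theorem~\ref{thm:estimate}.
\end{proof}

\section{The proof of the sharp dumbbell theorem}\label{sec:proof}

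If $n=1$, then every tile of the bar has one edge in the bottom and one in the top. So Lemma~\ref{lemma:potential} gives $d(1)=0$.

If $n=2$, then the conclusions of Theorem~\ref{thm:corner} hold with $d=1$ for the following data. The tile $(1,1)$ has interval $[0,2]$, with flux passing from its bottom edge to its left edge. The tile $(1,2)$ has interval $\{2\}$. Every other tile $(i,j)$ has interval $[j-1,j]$, with flux passing upward. As before, $U=V$ on top and left edges.

So for every $n\ge2$ we have a corner potential $U$ and an integer $d$. We show that $d(n)=d$.

\smallskip
\emph{The inequality $d(n)\le d$.} Let $D$ be a dumbbell with bar $B$ of height $n$ and width $m\ge2d+1$. Define $U^+$ on the edges of $B$ by using $U$ on the first $m-d$ columns and the mirror image of $U$ on the last $d$ columns. By Theorem~\ref{thm:corner} the two definitions agree where they meet, and no flux crosses there. So $U^+$ has a current. By Lemma~\ref{lemma:current} it minimizes $A_B$ among functions which are $0$ on the bottom of $B$ and $n$ on the top and both ends. Let $U^-$ be obtained from $n-U^+$ by turning $B$ upside down. It minimizes $A_B$ among functions which are $n$ on the top and $0$ on the bottom and both ends. If $d<i\le m-d$, then the values of both $U^+$ and $U^-$ on the edges of $(i,j)$ lie in $[j-1,j]$.

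Let $u$ be a potential of least area for $D$ with values in $[0,n]$. On $\partial B$ we have $u\vee U^+=U^+$ and $u\wedge U^+=u$. The first equality gives $A_B(u\vee U^+)\ge A_B(U^+)$. So $A_B(u\wedge U^+)\le A_B(u)$ by Lemma~\ref{lemma:lattice}. By the second equality, replacing $u$ by $u\wedge U^+$ on $B$ yields another potential of least area. In the same way we may then take the maximum with $U^-$. Thus there is a potential $w$ of least area which equals $(u\wedge U^+)\vee U^-$ on $B$.

By Lemma~\ref{lemma:potential}, $\rho_w$ is the optimal weight function. If $d<i\le m-d$, then the values of $w$ on the edges of $(i,j)$ lie in $[j-1,j]$. So the $n$ weights in column $i$ are at most $1$. Their sum is at least $n$, and so the column is uniform.

\smallskip
\emph{The inequality $d(n)\ge d$.} We use the hooks of Example~\ref{ex:hook}, with any $m\ge2d+1$.

If $n=2$, take $N=1$. Give $(1,1)$ the interval $[0,\frac43]$, give the ball and $(1,2)$ the interval $[\frac43,2]$, and divide the flux leaving $(1,1)$ equally between these two tiles, from which it passes to the top of $D_1$. Leave the other columns unchanged. Lemma~\ref{lemma:current} shows that the first column is not uniform.

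Let $n\ge3$. In the corner solution we have $a_1=b_1=n$. So the tile $(1,1)$ has interval $[0,n]$, and by Case 1 in the proof of Theorem~\ref{thm:corner} all of its flux passes from its bottom edge to its left edge. Its right edge has value $a_2=\frac12V(2,2)\le n/2$. The tile $(1,2)$ has interval $[n-\rho(1,2),n]$, and $\rho(1,2)>0$ by Lemma~\ref{lemma:levels}. Choose $N$ so large that $y=nN/(N+1)$ lies in this interval.

Now give $(1,1)$ the interval $[0,y]$, and give its top and left edges the value $y$. Give each strip of the ball the interval $[y,n]$, and give the other edges of the strips the value $n$. Send flux $y$ into $(1,1)$ from below, and send flux $y/N=n-y$ leftward through each strip. Together with the rest of the corner solution, this is a potential for $D_N$ with a current. So its weights are optimal. The bottom tile of each of the first $d$ columns has weight greater than $1$. Hence $d(n)=d$.

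\smallskip
\emph{Statements 1 and 2.} We have $d(n)=0,1,2,3,3$ for $n=1,\dots,5$, by the above and Example~\ref{ex:small}. These values are within $1$ of $\kappa n$, and $n^{-\nu}>\frac12$ for these $n$. For $n\ge6$ we have
\[
\kappa n-\tfrac12+\eps\le d(n)<\kappa n+\tfrac12+\eps.
\]
So Theorem~\ref{thm:estimate} gives both upper bounds for $|d(n)-\kappa n|$. Column $i$ is at distance $i-1$ from the left end, and if $i-1\ge\kappa n$, then $i>d(n)$. The right end is treated symmetrically. This proves statement 1.

For the rest of statement 2, let $p/M$ be a continued fraction convergent of $\kappa$ with $M$ large. For $M\le n<2M$, the number $\kappa n$ is within $2/M$ of $pn/M$, and the latter runs through all multiples of $1/M$ modulo $1$. So one of these $n$ satisfies
\[
\tfrac12-\tfrac1{20}(2M)^{-\nu}<\{\kappa n\}<\tfrac12-\tfrac1{40}M^{-\nu}.
\]
By Theorem~\ref{thm:estimate} we have $L>\fl{\kappa n}+1$ for this $n$. Hence $d(n)-\kappa n\ge1-\{\kappa n\}\ge\frac12+\frac1{40}n^{-\nu}$.

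\smallskip
\emph{Statement 3.} Let $n\ge70$, so that $r_0\le n/7$. We show that the square dumbbell $D_1$ has the required property. For $l\le4$ we have $a_l=b_l=n/(2l-1)\ge r_0$. So Case 1 applies to the tiles $(i,j)$ with $i\le j\le4$. It follows that no flux of the corner solution crosses the top or the right side of the block $[0,3]\times[0,3]$. Moreover, for $i,j\le3$ the tiles $(4,j)$ and $(i,4)$ have the intervals
\[
\Bigl[\frac{(j-1)n}7,\frac{jn}7\Bigr]\quad\text{and}\quad\Bigl[n-\frac{in}7,\,n-\frac{(i-1)n}7\Bigr].
\]
We keep the corner solution outside the block. To the ball and the block we assign the following intervals, in units of $n/52$.
\[
\begin{array}{cccc}
&[41,52]&[30,41]&[20,30]\\
&[30,52]&[15,30]&[10,20]\\
{}[30,52]&[0,30]&[0,15]&[0,10]
\end{array}
\]
The intervals of any two tiles with a common edge intersect, including the neighbors of the block in row $4$ and column $4$. We give each edge of these ten tiles a value common to the intervals containing it, using $0$ on the bottom of $D_1$ and $52$ on the top.

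Flux $30$, $15$ and $10$ rises from the bottom to the tiles $(1,1)$, $(2,2)$ and $(3,3)$, respectively. From $(1,1)$, send $22$ to the left and $8$ upward. From $(2,2)$, send $14$ to the left and $1$ upward. From $(3,3)$, send $10$ to the left. The ball, $(1,2)$ and $(2,3)$ then receive $22$, $22$ and $11$, which pass leftward to the top of $D_1$. This is a current, so these weights are optimal. Once again the bottom tile of each of the first $d(n)$ columns has weight greater than $1$.

This proves the sharp dumbbell theorem.

\section{Notes}\label{sec:notes}

The following heuristic, which is not used above, explains the constant $\kappa$. If $s$ is treated as a continuous variable and the integer parts are dropped, then \eqref{eq:balance} becomes the Euler equation
\[
r^2F''+rF'-2F=\begin{cases}n(r-2)&\text{if }r<1,\\-n&\text{if }r>1.\end{cases}
\]
Its characteristic exponents are $\pm\sqrt2$. Its bounded $C^1$ solution is $n(1-r+\kappa r^{\sqrt2})$ for $r\le1$ and $n(\frac12+(\kappa-\frac12)r^{-\sqrt2})$ for $r\ge1$. Thus $F(1)=\kappa n$.

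In \cite{Dumb} the distance from a tile to a ball is the skinny path distance, which is one less than the least number of tiles in a chain joining them, where consecutive tiles need only meet. Suppose that both balls are nonempty. Since $d(n)\le n-1$, every tile of the bar at skinny path distance at least $n$ from the balls lies in a uniform column. For this distance the coefficient of $n$ cannot be less than $1$. Indeed, in the square hook $D_1$ with $n\ge70$, the tile $(1,n)$ has weight $0$ by Lemma~\ref{lemma:levels}, and its skinny path distance from the ball is at least $n-3$. This reflects only that the ball is attached far below that tile, and it is why we measure from the ends of the bar.

The upper bounds in the theorem hold for all dumbbells and all $n$, and the hooks $D_N$ attain $d(n)$ for every $n$. For $3\le n<70$ we have not determined whether $d(n)$ is attained by a square dumbbell. Our argument bypasses the estimate for sequences of weight vectors in \cite{Dumb}, so it does not decide whether that auxiliary estimate holds with $3n/2$.

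\end{document}
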